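\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hilb}{\mathbf{H}}
\newcommand{\mom}{\mathcal{P}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\half}{\tfrac12}
\renewcommand{\phi}{\varphi}
\newcommand{\pf}{\medskip\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{An Oleinik Inequality and Optimal Regularity\\
for Nonlinear Surface Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the half-derivative of a periodic solution of the
Hamilton--Il'insky--Zabolotskaya surface wave equation satisfies Oleinik's
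one-sided inequality, uniformly in the viscosity. The surface displacement
therefore stays H\"older continuous up to, and after, the formation of
singularities. We also find the exact space-time integrability of the slope
in the inviscid limit: it always belongs to weak $L^3$, it fails to belong
to $L^3$ for every nonzero solution, and the tail of its distribution is
comparable to the momentum that is dissipated.
\end{abstract}

\section{Introduction}

This paper is about how singular the periodic solutions $\phi(x,t)$ of
\begin{equation}
\phi_t+\frac12\hilb\left[\psi^2\right]_{xx}+\psi\phi_{xx}=\eps\phi_{xx},
\qquad \psi=\hilb[\phi],
\label{hiz}
\end{equation}
can become when the viscosity $\eps\ge0$ is zero or tends to zero. Here
$\hilb$ is the Hilbert transform. Our first result is that, whatever the
initial data and the viscosity, $u=|\partial_x|^{1/2}\phi$ satisfies
\begin{equation}
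u_x\le \frac{8\pi^2}{(10-3\pi)\,t}.
\label{intro1}
\end{equation}
It follows that $u$ has bounded variation and that $\phi$ is bounded in
$C^{1/2}$ by a constant times $1/t$. Our second result is that, again
uniformly in the data and the viscosity,
\begin{equation}
\bigl|\{(x,t): t>\tau,\ |\phi_x|>\lambda\}\bigr|\le \frac{C}{\tau^2\lambda^3},
\label{intro2}
\end{equation}
so that $\phi(\cdot,t)\in C^\alpha$ for all $\alpha<2/3$ at almost every
time. The power $\lambda^{-3}$ is attained by every nonzero vanishing
viscosity solution. More precisely, if $\mom=\frac12\int u^2\,dx$ is the
momentum of such a solution, then
\begin{equation}
\limsup_{\lambda\to\infty}\lambda^3
\bigl|\{(x,t): t_1<t<t_2,\ |\phi_x|>\lambda\}\bigr|
\asymp \mom(t_1)-\mom(t_2),
\label{intro3}
\end{equation}
with absolute constants in both directions, and $\mom(t)\le C/t^2$.

The inviscid equation \eqref{hiz} is the basic example of a scale-invariant
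Hamiltonian equation for surface waves \cite{AHP,H}. Hamilton, Il'insky and
Zabolotskaya introduced it as a model of Rayleigh waves \cite{HIZ}. It is also
the amplitude equation for waves on a tangential discontinuity in
incompressible magnetohydrodynamics \cite{AH} and on a plasma-vacuum
interface \cite{Se}, where $\phi$ is the displacement of the interface.

Hunter \cite{H} proved local existence for $\phi\in H^s$ with $s>5/2$ by
treating the equation for $u$ as a nonlocal Burgers equation. He reported
numerical evidence that $\phi_x$ blows up while $\phi$ stays continuous, and
left open the existence of appropriate global weak solutions. The only
global \textit{a priori} bound in \cite{H} is the one given by the momentum.
It controls $\phi$ in $H^{1/2}$, which does not even make $\phi$ bounded.
Later work has clarified the local theory and the structure of such equations
\cite{AuH,B,BC,BCT} and has justified weakly nonlinear surface wave
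expansions while the solutions are smooth \cite{CW,Ma}. We have not found a
proof in the literature that $\phi$ remains continuous.
Estimates \eqref{intro1}--\eqref{intro3} show that the numerical picture is
correct for all nonzero data: vanishing viscosity solutions are continuous
and have unbounded slopes. The breakdown of smooth solutions and the existence
of global weak solutions come out of the proofs as by-products.

The exponents in \eqref{intro2} are the ones suggested by Kolmogorov's
dimensional argument. A front that behaves like $|x|^\alpha$ carries momentum
through the scale $\ell$ at a rate of the order $\ell^{3\alpha-2}$. A constant
flux requires $\alpha=2/3$, and then $\phi_x$ is in weak $L^3$ but not in
$L^3$. Arguments of Onsager type \cite{CCFS,CET} show that a dissipative
solution cannot be smoother than this, and we use one for half of
\eqref{intro3}. The harder assertion is that the solution is never rougher.
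For the Burgers equation, a result of this kind is due to Golse and Perthame
\cite{GP}. The scalar theory, however, rests on a comparison principle and on
local entropies \cite{K,O}, which are not available for \eqref{hiz}.

Our proofs use two positivity properties instead. At a maximum of $u_x$, the
nonlinear part of $-u_{xt}$ is a quadratic form in the nonnegative function
$\max u_x-u_x$. The kernel of this form changes sign. We compute it explicitly
and bound it from below by the sum of a positive semidefinite kernel and a
nonnegative kernel (Proposition~\ref{prop:main}). This gives \eqref{intro1},
and the argument has enough room to cover an open set of surface wave
equations. The second property concerns the distance, in the norm defined by
the momentum, from a solution to the convex set $\{\phi_x\ge-\lambda\}$. The
nonlinear term can only increase this distance (Proposition~\ref{prop:flux}),
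so we get a one-parameter family of nonlocal entropies. We deduce
\eqref{intro2} from their dissipation by a good-$\lambda$ argument in the
style of \cite{BG,MW}. The projection onto the convex set solves a fractional
obstacle problem, and is a form of partial balayage; the facts we need about
it are standard in those subjects \cite{G,KS}.

The equation for $\phi_x$ is the nonlocal transport equation of C\'ordoba,
C\'ordoba and Fontelos \cite{CCF} with an additional source term. Silvestre
and Vicol \cite{SV} raised the analogous question of H\"older bounds up to
blow-up for that equation; see \cite{LZ} for recent results on special data
and on a simplified model. Lower bounds for nonlocal operators at a maximum
are a familiar tool for dissipative equations \cite{CV}, but here the bound
comes from a time-reversible quadratic term.

We do not prove that vanishing viscosity solutions are unique, or that the
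slope is already unbounded at the first singular time. Nor do we claim that
$1/2$ is the best H\"older exponent that holds uniformly in time.

Section~\ref{sec:eq} collects the forms of the equation that we use.
Section~\ref{sec:ole} contains the Oleinik inequality and its consequences
(Theorems~\ref{th:ole}--\ref{th:open}). In Section~\ref{sec:flux} we construct
the entropies, and in Section~\ref{sec:opt} we prove \eqref{intro2} and
\eqref{intro3} (Theorems~\ref{th:L3} and~\ref{th:diss}). The inequality behind
\eqref{intro1} is proved in Section~\ref{sec:ineq}.

\section{The evolution equation}
\label{sec:eq}

\subsection{Notation}

We identify functions on $\T=\R/2\pi\Z$ with periodic functions on $\R$, and
write $f=\sum\wh f(k)e^{ikx}$. The operators $\hilb$ and
$\Lambda=|\partial_x|$ have the symbols $i\sgn k$ and $|k|$, and negative
powers of $\Lambda$ are taken to vanish on constants. We set
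$\|f\|_s=\|\Lambda^sf\|_{L^2(\T)}$ and denote by $\dot H^s$ the real,
zero-mean elements of $H^s(\T)$. Solutions are real and have zero mean, and
`smooth' means $C^\infty$. The letters $C$ and $c$ stand for positive absolute
constants unless a dependence is indicated.

\subsection{Noncanonical variables}

The spectral form of \eqref{hiz} is (see \cite{H}, Section 3.3)
\begin{equation}
\wh\phi_t(k)+i\sgn k\sum_{m+n=k}T(-k,m,n)\wh\phi(m)\wh\phi(n)
=-\eps k^2\wh\phi(k),
\label{spec}
\end{equation}
where, for $k+m+n=0$,
\[
T(k,m,n)=\frac{2|kmn|}{|k|+|m|+|n|}=\frac{|kmn|}{\max\{|k|,|m|,|n|\}}.
\]
Multipliers of this kind are understood to be zero when $kmn=0$. We use the
two variables
\[
u=\Lambda^{1/2}\phi,\qquad \rho=-\phi_x .
\]
The first satisfies
\begin{equation}
u_t+a(u,u)_x=\eps u_{xx},\qquad
\wh{a(u,v)}(k)=\sum_{m+n=k}S(-k,m,n)\wh u(m)\wh v(n),
\label{ueq}
\end{equation}
where $S=T/|kmn|^{1/2}$. We have
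\begin{equation}
|S(k,m,n)|\le C\min\{|k|,|m|,|n|\}^{1/2},\qquad
|\wh{a(u,v)}(k)|\le C|k|^{1/2}\|u\|_0\|v\|_0 .
\label{Sbound}
\end{equation}
Thus \eqref{ueq} makes sense in distributions for
$u\in C([0,\infty);\dot H^0)$, and this is what we mean by a weak solution.

The second variable satisfies
\begin{equation}
\rho_t=N(\rho,\rho)+\eps\rho_{xx},\qquad
\wh{N(f,g)}(k)=\sum_{m+n=k}\frac{k^2\sgn(mn)}{\max\{|k|,|m|,|n|\}}
\wh f(m)\wh g(n).
\label{req}
\end{equation}
The associated trilinear form is
\begin{equation}
\tri(f,g,h)=\int_\T(\Lambda^{-1}f)N(g,h)\,dx
=2\pi\!\!\sum_{k+m+n=0}\frac{k\sgn(kmn)}{\max\{|k|,|m|,|n|\}}
\wh f(k)\wh g(m)\wh h(n).
\label{tri}
\end{equation}
Its multiplier is bounded and $H^{1/2}\subset L^3$, so $\tri$ is continuous on
$(H^{1/2})^3$. It is symmetric in $g,h$, it vanishes if an argument is
constant, and
\begin{equation}
\tri(f,g,h)+\tri(g,h,f)+\tri(h,f,g)=0.
\label{cyc}
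\end{equation}
Hence the momentum $\mom=\frac12\|u\|_0^2=\frac12\|\rho\|_{-1/2}^2$ of a
smooth solution satisfies
\begin{equation}
\frac{d\mom}{dt}=-\eps\|u\|_1^2=-\eps\|\rho\|_{1/2}^2.
\label{mom}
\end{equation}

\subsection{Two pointwise identities}

\begin{proposition}
\label{prop:id}
If $f$ and $w$ are smooth, real and periodic, then
\begin{align}
N(f,f)(x)&=-2\hilb[f]f_x+\frac3\pi\int_\R
\left(\int_x^{x+h}\bigl(f(y)-f(x)\bigr)\,dy\right)^2\frac{dh}{h^4},
\label{id1}\\
\Lambda^{-1}N(\Lambda w,\Lambda w)(x)&=-w_x^2
+2\sum_{j=1}^\infty(2j-1)\Bigl|\sum_{m\ge j}\wh w(m)e^{imx}\Bigr|^2 .
\label{id2}
\end{align}
\end{proposition}

\pf We compare symmetric bilinear symbols at $(m,n)$, with $|n|\le|m|$. They
all vanish if $n=0$. The symbol of $N(f,f)+2\hilb[f]f_x$ is zero if $mn>0$,
and if $mn<0$ it is
\[
-\frac{(|m|-|n|)^2}{|m|}+|m|+|n|=3|n|-\frac{n^2}{|m|}.
\]
For real $\xi,\eta$ we have
$\int_\R(e^{i\xi h}-1)(e^{i\eta h}-1)h^{-2}\,dh=\pi(|\xi|+|\eta|-|\xi+\eta|)$.
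The symbol of the last term in \eqref{id1} is therefore zero if $mn>0$, and if
$mn<0$ it is
\[
6\int_0^1\!\!\int_0^1\min\{\theta|m|,\theta'|n|\}\,d\theta\,d\theta'
=3|n|-\frac{n^2}{|m|}.
\]
The symbol of the left side of \eqref{id2} is $mn$ if $mn>0$ and $mn+n^2$ if
$mn<0$. Since $n^2=\sum_{j=1}^{|n|}(2j-1)$, this gives \eqref{id2}.
\epf

\subsection{Viscous solutions}

\begin{proposition}
\label{prop:visc}
If $\eps>0$, then \eqref{ueq} has a smooth solution on $\T\times[0,\infty)$
for any smooth initial data.
\end{proposition}

\pf The Fourier--Galerkin approximations satisfy \eqref{mom}, so they are
global. Let $s\ge2$ be an integer. We symmetrize their $H^s$ energy identity
as in \cite{H}. If $k+m+n=0$ and $|n|\le|m|\le|k|$, then $|m|\ge|k|/2$ and
$|k^{2s+1}+m^{2s+1}+n^{2s+1}|\le C_s|n||m|^s|k|^s$. By \eqref{Sbound},
\[
\frac12\frac{d}{dt}\|u\|_s^2+\eps\|u\|_{s+1}^2
\le C_s\sum|n|^{3/2}|m|^s|k|^s\,|\wh u(k)\wh u(m)\wh u(n)|,
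\]
where the sum is over such triples. In the part with $2^j\le|k|<2^{j+1}$ we
use Young's inequality and
$\sum_{|n|\le2^{j+1}}|n|^{3/2}|\wh u(n)|\le C2^j\|u\|_1$. Summing over $j$,
we bound the right side by $C_s\|u\|_1\|u\|_s\|u\|_{s+1}$. Thus
\[
\frac{d}{dt}\|u\|_s^2\le C_s\eps^{-1}\|u\|_1^2\|u\|_s^2 .
\]
Gronwall's inequality and \eqref{mom} bound every Sobolev norm independently
of the truncation, and a subsequence converges to a smooth solution.
\epf

\section{The Oleinik inequality}
\label{sec:ole}

\subsection{Smooth solutions}

For $mn\ne0$ let
\begin{equation}
\beta(m,n)=\frac{\sgn(mn)\,|m+n|^{5/2}}{|mn|^{1/2}\max\{|m|,|n|,|m+n|\}},
\label{beta}
\end{equation}
and for a smooth periodic function $f$ let
\begin{equation}
B(f)=\Lambda^{1/2}N(\Lambda^{-1/2}f,\Lambda^{-1/2}f)(0)
=\sum_{m,n\ne0}\beta(m,n)\wh f(m)\wh f(n).
\label{B}
\end{equation}
For a nonnegative function $f$ on $\R$ we also set
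\[
Q(f)=\iint_{yz>0}\frac{f(y)f(z)}{\max\{|y|,|z|\}^{5/2}}\,dy\,dz .
\]
The main estimate is the following. Its proof, in Section~\ref{sec:ineq}, is
independent of the rest of the paper.

\begin{proposition}
\label{prop:main}
If $f$ is smooth, periodic and nonnegative, and $f(0)=0$, then
\begin{equation}
B(f)\ge\frac{10-3\pi}{4(2\pi)^{3/2}}\,Q(f).
\label{main}
\end{equation}
\end{proposition}

From now on we write
\[
M(t)=\max_xu_x(x,t)\ge0,\qquad c_0=\frac{10-3\pi}{8\pi^2}>0 .
\]

\begin{theorem}
\label{th:ole}
Let $\phi$ be a smooth solution of \eqref{hiz} on $\T\times[0,t_*)$ with
$\eps\ge0$. Then $M'\le-c_0M^2$ almost everywhere, so that
\begin{equation}
M(t)\le\frac{M(0)}{1+c_0M(0)t}\le\frac1{c_0t}.
\label{ole}
\end{equation}
Moreover, at each time,
\begin{equation}
\|u\|_{L^\infty}+\|u_x\|_{L^1}+\|\phi_x\|_{L^1}+\max_x\phi_x
+\|\phi\|_{C^{1/2}}\le CM .
\label{bv}
\end{equation}
\end{theorem}

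\pf The function $M$ is locally Lipschitz. At a time where it is
differentiable, $M'$ is the value of $u_{xt}$ at a maximum point of $u_x$,
which we may translate to the origin. The function $f=M-u_x$ is nonnegative,
vanishes at $0$, and has integral $2\pi M$ over a period. Since
$-u_x=\Lambda^{1/2}\rho$ and $\rho=\Lambda^{-1/2}f$, equation \eqref{req}
gives
\[
-M'=B(f)+\eps f''(0)\ge B(f).
\]
Keeping only the squares $(0,2\pi)^2$ and $(-2\pi,0)^2$ in $Q$, we get
$Q(f)\ge2(2\pi)^{-1/2}M^2$. Proposition~\ref{prop:main} then gives
$M'\le-c_0M^2$, and \eqref{ole} follows.

Since $u$ and $u_x$ have zero mean,
$\|u\|_{L^\infty}\le\|u_x\|_{L^1}\le4\pi M$. On $(-2\pi,2\pi)$, the periodic
convolution kernel of $\Lambda^{-1/2}$ differs from $(2\pi|x|)^{-1/2}$ by a
smooth function. Adding a constant to it, we obtain a periodic function $g$
such that
\begin{equation}
c|x|^{-1/2}\le g(x)\le C|x|^{-1/2},\qquad |g'(x)|\le C|x|^{-3/2}
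\qquad(0<|x|\le\pi).
\label{g}
\end{equation}
With $c_1=\int_\T g\,dx$, we have
\begin{equation}
V(x):=\rho(x)+c_1M=\int_\T g(x-y)\bigl(M-u_x(y)\bigr)\,dy\ge0 .
\label{V}
\end{equation}
Thus $\phi_x\le c_1M$, and $\int_IV\,dx\le CM|I|^{1/2}$ for every interval $I$
with $|I|\le2\pi$. The remaining bounds in \eqref{bv} follow.
\epf

In particular, a smooth inviscid solution is bounded in $C^{1/2}$ on the whole
of its interval of existence. This interval is finite unless $u=0$: applying
\eqref{ole} to the solution $-u(x,t_1-t)$, for $t_1<t_*$, gives
$c_0t_*\max_x(-u_x(x,0))\le1$.

\subsection{Vanishing viscosity solutions}

\begin{theorem}
\label{th:weak}
Let $u_0\in\dot H^0$. Suppose that $u^j$ are global smooth solutions of
\eqref{ueq} with viscosities $\eps_j\to0^+$, and that $u^j(0)\to u_0$ in
$L^2$. Then a subsequence converges in $L^2(\T)$, locally uniformly in
$t\ge0$, to a weak solution $u$ of the inviscid equation with $u(0)=u_0$. The
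slopes $\phi^j_x$ converge in $L^1(\T)$, locally uniformly in $t>0$. The
function $\phi=\Lambda^{-1/2}u$ is continuous on $\T\times(0,\infty)$, and for
every $t>0$
\begin{equation}
u_x\le\frac1{c_0t},\qquad \phi_x\le\frac Ct,\qquad
\|u\|_{BV}+\|\phi_x\|_{L^1}+\|\phi\|_{C^{1/2}}\le\frac Ct .
\label{weakbd}
\end{equation}
If $v\in C([0,t_*);\dot H^s)$, with $s>2$, is an inviscid solution with the
same initial data, then $u=v$ for $0\le t<t_*$.
\end{theorem}

We call any such limit a \emph{vanishing viscosity solution}. By
Proposition~\ref{prop:visc}, one exists for every $u_0\in\dot H^0$.

\pf By \eqref{Sbound} and \eqref{mom}, each coefficient $\wh u^j(k,t)$ is
bounded and Lipschitz in $t$, uniformly in $j$. We choose a subsequence along
which all of them converge locally uniformly. Theorem~\ref{th:ole} gives
$|\wh u^j(k,t)|\le C/(t|k|)$. Since the momentum does not increase, we also
have
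\[
\sum_{|k|>K}|\wh u^j(k,t)|^2\le\sum_{|k|>K}|\wh u^j(k,0)|^2+C_K\,t,
\]
where $C_K$ is independent of $j$. Using the second bound for small $t$ and
the first otherwise, we see that the Fourier tails are small uniformly in $j$
and $t$. This proves the convergence in $L^2$, and \eqref{Sbound} lets us pass
to the limit in the equation.

The first bound also shows that $\phi^j\to\phi$ locally uniformly in
$\T\times(0,\infty)$. We have $\phi^j_x=g*u^j_x$ with
$\|u^j_x\|_{L^1}\le C/t$, and approximating $g$ in $L^1$ by trigonometric
polynomials gives the convergence of the slopes. The bounds \eqref{weakbd}
follow from Theorem~\ref{th:ole}.

Finally, let $d=u^j-v$. The symmetry of $S$ and \eqref{Sbound} give
\[
\frac12\frac d{dt}\|d\|_0^2
=-\int_\T v_x\,a(d,d)\,dx-\eps_j\int_\T d_x(d_x+v_x)\,dx
\le C_s\|v\|_s\|d\|_0^2+\frac{\eps_j}4\|v\|_1^2 ,
\]
and Gronwall's inequality shows that $u^j\to v$.
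\epf

\subsection{Other surface wave kernels}

In the class of equations \eqref{spec} studied in \cite{H}, a surface wave
kernel is symmetric in its three arguments, homogeneous of degree two, and
satisfies $T(-k,-m,-n)=\overline{T(k,m,n)}$. Such a kernel is determined on
$k+m+n=0$ by a complex function $\Theta(\theta)=\Theta(1-\theta)$ through
\begin{equation}
T(-m-n,m,n)=mn\,\Theta\Bigl(\frac n{m+n}\Bigr),\qquad m,n>0 .
\label{Theta}
\end{equation}
Equation \eqref{hiz} corresponds to $\Theta=1$.

\begin{theorem}
\label{th:open}
There is a $\delta>0$ such that Theorems~\ref{th:ole} and~\ref{th:weak} hold,
with $c_0/2$ in place of $c_0$, for every equation \eqref{spec} whose kernel
satisfies $\|\Theta-1\|_{C^4[0,1]}\le\delta$.
\end{theorem}

\pf Apart from Proposition~\ref{prop:main}, the proofs of
Proposition~\ref{prop:visc} and of the two theorems use only the symmetries of
the kernel and \eqref{Sbound}, which holds whenever $\Theta$ is bounded.
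Proposition~\ref{prop:pert} below gives \eqref{main} with half the constant.
\epf

After multiplication of $\phi$ by a constant, this result applies to the
isotropic Rayleigh wave kernel in Section 3.3 of \cite{H} when its coefficient
$\gamma$ is sufficiently large compared with the other two. In the next two
sections we consider only \eqref{hiz}.

\section{The flux of momentum}
\label{sec:flux}

\subsection{An obstacle problem}

For $\lambda>0$, the set
$\mathcal C_\lambda=\{f\in\dot H^{-1/2}: f\le\lambda\}$ is closed and convex
and contains $0$. Let $P_\lambda$ be the nearest-point projection onto
$\mathcal C_\lambda$ in $\dot H^{-1/2}$, and let
\[
G_\lambda=\frac12\|\rho-P_\lambda\rho\|_{-1/2}^2 .
\]
Then $0\le G_\lambda\le\mom$. Since the union of the sets $\mathcal C_\lambda$
is dense, $G_\lambda\to0$ as $\lambda\to\infty$ for every
$\rho\in\dot H^{-1/2}$. As for any closed convex set in a Hilbert space,
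$G_\lambda$ is a $C^1$ function of $\rho$, and its gradient
$\rho-P_\lambda\rho$ is $1$-Lipschitz.

\begin{proposition}
\label{prop:obs}
Let $\rho$ be smooth with zero mean. There are nonnegative functions
$w_\lambda\in H^{3/2}$ and $\mu_\lambda\in H^{1/2}$ such that
\begin{equation}
\rho-P_\lambda\rho=\Lambda w_\lambda,\qquad
\rho=\lambda+\Lambda w_\lambda-\mu_\lambda,\qquad
w_\lambda\mu_\lambda=0,
\label{obs}
\end{equation}
and $\|w_\lambda\|_{3/2}\le\|\rho\|_{1/2}$. The open set
$\Omega_\lambda=\{w_\lambda>0\}$ has the following properties.

\smallskip\noindent
(a) $\int_{\Omega_\lambda}(\rho-\lambda)\,dx\ge0$, and $\rho\le\lambda$ almost
everywhere outside $\Omega_\lambda$.

\smallskip\noindent
(b) If $\lambda'>\lambda$, then $\mu_{\lambda'}\ge\lambda'-\lambda$ almost
everywhere outside $\Omega_\lambda$.
\end{proposition}

\pf Define $w$, up to a constant, by $\Lambda w=\rho-P_\lambda\rho$, and let
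$\mu=\lambda-P_\lambda\rho\ge0$. The map $\rho\mapsto\Lambda w$ is
$1$-Lipschitz on $\dot H^{-1/2}$ and commutes with translations. Taking
difference quotients gives $\|w\|_{3/2}\le\|\rho\|_{1/2}$. So $\mu\in H^{1/2}$
and $w$ is continuous, and we choose the constant to make $\min w=0$. The
variational inequality for the projection says that
$\int w\mu\,dx\le\int w\tilde\mu\,dx$ for every smooth $\tilde\mu\ge0$ with
mean $\lambda$. Concentrating $\tilde\mu$ at a zero of $w$, we get $w\mu=0$.

We use two consequences of the formula
$\Lambda f=\lim_{y\to0^+}(f-e^{-y\Lambda}f)/y$, valid in $L^2$ for $f\in H^1$,
and the fact that the Poisson kernel is a probability density:
\begin{equation}
\int_\T f_+\Lambda f\,dx\ge0;\qquad
\mbox{if $f\ge0$, then $\Lambda f\le0$ a.e.\ on $\{f=0\}$.}
\label{poisson}
\end{equation}
Outside $\Omega_\lambda$ we therefore have $\Lambda w\le0$, and hence
$\rho\le\lambda$. In $\Omega_\lambda$ we have $\rho-\lambda=\Lambda w$, and
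$\Lambda w$ has zero mean. This proves (a).

For (b), let $d=w_{\lambda'}-w_\lambda$, so that
\[
\Lambda d=\mu_{\lambda'}-\mu_\lambda-(\lambda'-\lambda).
\]
Where $d>0$ we have $\mu_{\lambda'}=0$ and $\Lambda d<0$, so the first part of
\eqref{poisson} gives $d\le0$. It follows that $d=0$ outside $\Omega_\lambda$.
The second part of \eqref{poisson}, applied to $-d$, gives $\Lambda d\ge0$
almost everywhere on that set, which implies (b).
\epf

\subsection{A monotonicity formula}

The nonlinear term changes $G_\lambda$ at the rate
\[
\Pi_\lambda=\int_\T w_\lambda N(\rho,\rho)\,dx .
\]
One may think of $\Pi_\lambda$ as the flux of momentum into slopes that are
steeper than $-\lambda$. It is never negative.

\begin{proposition}
\label{prop:flux}
For every smooth $\rho$ with zero mean and every $\lambda>0$,
\begin{equation}
\Pi_\lambda\ge\frac3\pi\int_\T w_\lambda(x)\int_\R
\left(\int_x^{x+h}\mu_\lambda(y)\,dy\right)^2\frac{dh}{h^4}\,dx .
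\label{fluxpos}
\end{equation}
If $\rho$ is a smooth solution of \eqref{req} on $[t_1,t_2]$ with $\eps\ge0$,
then $\mom-G_\lambda$ is nonincreasing, and
\begin{equation}
\int_{t_1}^{t_2}\Pi_\lambda\,dt\le\mom(t_1)-\mom(t_2)+G_\lambda(t_2)
\le\mom(t_1).
\label{fluxint}
\end{equation}
\end{proposition}

\pf We drop the subscript $\lambda$. Inserting \eqref{obs} in
$\Pi=\tri(\Lambda w,\rho,\rho)$ and using \eqref{cyc}, we get
\[
\Pi=-2\tri(\Lambda w,\Lambda w,\mu)+\tri(\Lambda w,\mu,\mu)
=\tri(\mu,\Lambda w,\Lambda w)+\tri(\Lambda w,\mu,\mu).
\]
Since $\mu\ge0$, identity \eqref{id2} and approximation of $w$ in $H^{3/2}$
give
\[
\tri(\mu,\Lambda w,\Lambda w)\ge-\int_\T\mu w_x^2\,dx .
\]
The right side is zero, because $\mu=0$ where $w>0$, and $w_x=0$ almost
everywhere on $\{w=0\}$.

The other term is the pairing $\langle w,N(\mu,\mu)\rangle$. The multiplier of
$N$ is bounded by $|k|$ and $H^{1/2}\subset L^4$, so $N$ is continuous from
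$H^{1/2}\times H^{1/2}$ to $H^{-1}$. For $\delta>0$, the function
$(w-\delta)_+\in H^1$ has compact support in $\Omega_\lambda$. A mollification
$\mu^\eta$ of $\mu$ at a sufficiently small scale $\eta$ vanishes near this
support, so \eqref{id1} gives
\[
\bigl\langle(w-\delta)_+,N(\mu^\eta,\mu^\eta)\bigr\rangle
=\frac3\pi\int_\T(w-\delta)_+\int_\R
\left(\int_x^{x+h}\mu^\eta\,dy\right)^2\frac{dh}{h^4}\,dx .
\]
We let $\eta\to0$ and then $\delta\to0$. Since $\mu^\eta\to\mu$ in $H^{1/2}$
and $(w-\delta)_+\to w$ in $H^1$, Fatou's lemma gives \eqref{fluxpos}.

For a solution, Proposition~\ref{prop:obs} and \eqref{mom} imply that
\[
\frac{dG}{dt}=\int_\T w\rho_t\,dx
\ge\Pi-\eps\|w\|_{3/2}\|\rho\|_{1/2}
\ge\Pi-\eps\|\rho\|_{1/2}^2=\Pi+\frac{d\mom}{dt}.
\]
Integrating in time and using $0\le G\le\mom$, we get \eqref{fluxint}.
\epf

\section{Optimal regularity}
\label{sec:opt}

\subsection{A good-$\lambda$ inequality}

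We next show that a function whose slope is large on a large set has a large
flux. This is where the one-sided bound on $u_x$ enters. Let
\[
e(\lambda)=\int_\T(\rho-\lambda)_+\,dx .
\]
By \eqref{V}, we have $e(\lambda)\le\int_\T V\,dx=2\pi c_1M$.

\begin{proposition}
\label{prop:good}
If $\phi$ is smooth and $\lambda>2c_1M$, then
\begin{equation}
(3\lambda)^2e(3\lambda)\le\frac12\lambda^2e(\lambda)+C\,\Pi_{3\lambda}.
\label{good}
\end{equation}
\end{proposition}

\pf We begin with a property of the potential $V$ in \eqref{V}. Let $I$ be an
interval with $|I|\le2\pi$, and let $3I$ be the concentric interval of three
times the length. If $0<\theta<1/2$, $|h|\le\theta|I|$, and $E\subset I$ has
measure at most $2\theta|I|$, then
\begin{equation}
\int_EV\,dx+\int_I|V(x+h)-V(x)|\,dx\le C\theta^{1/2}|I|\inf_{3I}V .
\label{Vprop}
\end{equation}
The left side is subadditive in $V$ and the right side is superadditive. Since
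$M-u_x\ge0$, it is enough to check \eqref{Vprop} for $V=g(\cdot-y)$. Let $d$
be the distance from $I$ to $y+2\pi\Z$. By \eqref{g}, the infimum is at least
$c(d+|I|)^{-1/2}$. The left side is always at most $C(\theta|I|)^{1/2}$, and
it is at most $C\theta|I|d^{-1/2}$ if $d>|I|$. This proves \eqref{Vprop}.

Now write $\Omega=\Omega_{2\lambda}$, $w=w_{3\lambda}$ and
$\mu=\mu_{3\lambda}$. By Proposition~\ref{prop:obs}(a),
\begin{equation}
\lambda|\Omega|\le\int_\Omega(\rho-\lambda)\,dx\le e(\lambda),
\label{Om}
\end{equation}
so $|\Omega|\le\pi$. Let $\mathcal I$ be the family of maximal dyadic
subintervals $I$ of $[0,2\pi)$ with $|I\cap\Omega|>|I|/2$. These intervals are
disjoint, they cover $\Omega$, and their total length is at most $2|\Omega|$.
Each has a dyadic parent $I^*\subset3I$, and $|I^*\setminus\Omega|\ge|I|$.
Proposition~\ref{prop:obs} shows that $V\le3\lambda$ and $\mu\ge\lambda$
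almost everywhere in $I^*\setminus\Omega$. Hence
\begin{equation}
\inf_{3I}V\le3\lambda,\qquad \int_{I^*}\mu\,dx\ge\lambda|I| .
\label{parent}
\end{equation}
If $x\in I$, it follows that $|\int_x^{x+h}\mu\,dy|\ge\lambda|I|/2$ either for
all $h\ge2|I|$ or for all $h\le-2|I|$. Thus \eqref{fluxpos} gives
\begin{equation}
\Pi_{3\lambda}\ge\frac{\lambda^2}{32\pi}\sum_{I\in\mathcal I}
\frac1{|I|}\int_Iw\,dx .
\label{Pilow}
\end{equation}

Fix $I\in\mathcal I$ and let $h=\theta|I|$. Let $\chi_h(x)=h^{-1}\chi(x/h)$,
where $\chi$ is a fixed smooth probability density supported in $[-1,1]$. On
$\R$, the function $\Lambda\chi_h$ is integrable, bounded by $Ch^{-2}$, and
negative outside $[-h,h]$. Since $\rho-3\lambda\le\Lambda w$ and $w\ge0$,
\[
\rho-3\lambda\le|V-\chi_h*V|+(\Lambda\chi_h)*w
\le|V-\chi_h*V|+\frac C{h^2}\int_{x-h}^{x+h}w\,dy .
\]
We use this at the points $x$ with $[x-h,x+h]\subset I$. On the rest of $I$,
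which has measure $2h$, we use $\rho\le V$. By \eqref{Vprop} and
\eqref{parent},
\[
\int_I(\rho-3\lambda)_+\,dx\le C\theta^{1/2}\lambda|I|
+\frac C{\theta|I|}\int_Iw\,dx .
\]
Outside $\Omega$ we have $\rho\le2\lambda$ almost everywhere. Summing over
$\mathcal I$ and using \eqref{Om} and \eqref{Pilow}, we get
\[
e(3\lambda)\le C\theta^{1/2}e(\lambda)
+C\theta^{-1}\lambda^{-2}\Pi_{3\lambda}.
\]
We obtain \eqref{good} by choosing $\theta$ so that $C\theta^{1/2}\le1/18$.
\epf

\subsection{The slope is in weak $L^3$}

\begin{theorem}
\label{th:L3}
Let $\phi$ be a smooth solution of \eqref{hiz} on $[0,t_*)$ with $\eps\ge0$,
or a vanishing viscosity solution with $t_*=\infty$. Then for $0<\tau<t_*$ and
$\lambda>0$,
\begin{equation}
\bigl|\{(x,t)\in\T\times(\tau,t_*):|\phi_x|>\lambda\}\bigr|
\le C\tau^{-2}\lambda^{-3}.
\label{L3}
\end{equation}
Moreover, for $0<h\le2\pi$,
\begin{equation}
\Bigl|\Bigl\{t\in(\tau,t_*):\sup_x|\phi(x+h,t)-\phi(x,t)|
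>\lambda h^{2/3}\Bigr\}\Bigr|\le C\tau^{-2}\lambda^{-3},
\label{twothirds}
\end{equation}
and $\|\phi(\cdot,t)\|_{C^\alpha}$ belongs to weak $L^3(\tau,t_*)$ for every
$0<\alpha<2/3$.
\end{theorem}

\pf By the convergence of the slopes in Theorem~\ref{th:weak}, it is enough to
prove \eqref{L3} for smooth solutions. For $0<t_1<t_2<t_*$, let
\[
A(\lambda)=\lambda^2\int_{t_1}^{t_2}e(\lambda,t)\,dt .
\]
This is a bounded function of $\lambda$, since $\rho$ is bounded on
$\T\times[t_1,t_2]$. At times when $\lambda>2c_1M$ we use \eqref{good}, and at
the other times $(3\lambda)^2e(3\lambda)\le CM^3$. Since $\Pi_{3\lambda}\ge0$,
\eqref{fluxint} gives
\begin{equation}
A(3\lambda)\le\frac12A(\lambda)
+C\bigl[\mom(t_1)-\mom(t_2)+G_{3\lambda}(t_2)\bigr]
+C\int_{t_1}^{t_2}M^3\,\mathbf 1_{\{2c_1M\ge\lambda\}}\,dt .
\label{A}
\end{equation}
By Theorem~\ref{th:ole}, both $\mom(t_1)$ and $\int_{t_1}^{t_2}M^3\,dt$ are at
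most $Ct_1^{-2}$. Taking the supremum over $\lambda$, we conclude that
$\sup A\le Ct_1^{-2}$. In $\T\times(t_1,t_2)$ we have
\[
\lambda^3|\{\rho>2\lambda\}|\le A(\lambda),\qquad
\lambda^3|\{\rho<-\lambda\}|\le2\pi c_1^3\int_{t_1}^{t_2}M^3\,dt,
\]
the second because $\rho\ge-c_1M$. We get \eqref{L3} by taking $t_1=\tau$ and
letting $t_2\to t_*$.

It follows from \eqref{L3} that
\begin{equation}
\int_\tau^{t_*}\!\!\int_\T(|\rho|-\kappa)_+\,dx\,dt\le C\tau^{-2}\kappa^{-2}
\qquad(\kappa>0).
\label{tail}
\end{equation}
Take $2\kappa=\lambda h^{-1/3}$. At each time in the set in \eqref{twothirds},
$|\rho|$ has mean greater than $2\kappa$ on some interval of length $h$, so
the inner integral in \eqref{tail} is at least $\kappa h$. This proves
\eqref{twothirds}. The last assertion follows by summing over
$h=2^{-j}\cdot2\pi$, since weak $L^3$ is normable.
\epf

\subsection{Dissipation and sharpness}

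\begin{theorem}
\label{th:diss}
Let $\phi$ be a vanishing viscosity solution. For $0<t_1<t_2<\infty$, let
\[
D=\mom(t_1)-\mom(t_2),\qquad
L=\limsup_{\lambda\to\infty}\lambda^3
\bigl|\{(x,t)\in\T\times(t_1,t_2):|\phi_x|>\lambda\}\bigr| .
\]
Then $cD\le L\le CD$. If $u_0\ne0$, $t_2\ge C/\|u_0\|_0$, and $t_1$ is
sufficiently small, then $L\ge c\|u_0\|_0^2$, and consequently
$\phi_x\notin L^3(\T\times(t_1,t_2))$.
\end{theorem}

\pf If $\lambda>2c_1/(c_0t_1)$, the last term in \eqref{A} vanishes for all of
the approximating solutions. The other terms converge by
Theorem~\ref{th:weak}, so the limit satisfies
\[
A(3\lambda)\le\frac12A(\lambda)+CD+CG_{3\lambda}(t_2).
\]
Since $A$ is bounded and $G_{3\lambda}(t_2)\to0$, we get
$\limsup_{\lambda\to\infty}A(\lambda)\le CD$. As $\rho$ is bounded from below
for $t\ge t_1$, it follows that $L\le CD$.

For the reverse inequality we use a Littlewood--Paley estimate of the flux, as
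in \cite{CCFS}, and average it over scales. Let $\zeta$ be smooth and
nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For
$j\ge0$, define $f_j$ by
\[
\wh f_j(k)=\bigl(\zeta(2^{-j}k)-\zeta(2^{1-j}k)\bigr)\wh f(k)\quad(k>0),
\qquad \wh f_j(k)=0\quad(k\le0).
\]
We first show that
\begin{equation}
s_J:=\int_{t_1}^{t_2}\sum_{j\le J}\|\rho_j\|_{L^3}^3\,dt\le(CL+o(1))J
\qquad\mbox{as $J\to\infty$}.
\label{sJ}
\end{equation}
Write $\rho=\rho'+\rho''$, where $\rho'=\rho\,\mathbf 1_{\{|\rho|\le2^J\}}$.
Interpolation between $L^2$ and $L^\infty$ gives
$\sum_j\|\rho'_j\|_{L^3}^3\le C\|\rho'\|_{L^3}^3$. By the definition of $L$,
the time integral of this quantity is at most $(CL+o(1))J$. Bernstein's
inequality and \eqref{weakbd} give
\[
\sum_{j\le J}\|\rho''_j\|_{L^3}^3\le C2^{2J}\|\rho''\|_{L^1}^3
\le Ct_1^{-2}2^{2J}\|\rho''\|_{L^1},
\]
and by \eqref{L3} the time integral of this is bounded independently of $J$.
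This proves \eqref{sJ}.

Now let
\[
\omega(k)=\sum_{j=1}^J\zeta(2^{-j}|k|),\qquad
\mom_J=\pi\sum_k\omega(k)|\wh u(k)|^2 .
\]
By dominated convergence, $\mom_J/J\to\mom$ at each time. For $k>0$ and
$r\ge1$ we have $|k^r\omega^{(r)}(k)|\le C_r$, independently of $J$. The
derivative of $\mom_J$ is the sum in \eqref{tri} with $f=g=h=\rho$ and an
additional factor $\omega(k)$. This sum converges absolutely, since $\omega$
has bounded support and $\rho\in\dot H^{-1/2}$. Symmetrizing it, we get
\[
\frac{d\mom_J}{dt}=4\pi\operatorname{Re}\sum_{m,n>0}
b(m,n)\wh\rho(m)\wh\rho(n)\overline{\wh\rho(m+n)},
\]
where
\[
b(m,n)=\frac{m}{m+n}\bigl(\omega(m+n)-\omega(m)\bigr)
+\frac{n}{m+n}\bigl(\omega(m+n)-\omega(n)\bigr).
\]
We split $\wh\rho(m)\wh\rho(n)$ into the blocks $\wh\rho_i(m)\wh\rho_j(n)$,
and by symmetry consider $i\le j$. The blocks with $i>J+1$ contribute nothing.
On $[1/4,4]^2$, the function $b(2^i\xi,2^j\eta)$ has $C^r$ norm at most
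$C_r(1+j-i)2^{i-j}$. We multiply it by a fixed cutoff that equals $1$ on
$[1/2,2]^2$ and expand the product in a Fourier series. This expresses the
contribution of the block as an absolutely convergent combination of integrals
of a translate of $\rho_i$, times a translate of $\rho_j$, times the conjugate
of $\sum_{|l-j|\le2}\rho_l$. By H\"older's inequality and the inequality
between the arithmetic and geometric means,
\begin{align*}
\left|\frac{d\mom_J}{dt}\right|
&\le C\sum_j\ \sum_{i\le\min\{j,J+1\}}\ \sum_{|l-j|\le2}2^{(i-j)/2}
\|\rho_i\|_{L^3}\|\rho_j\|_{L^3}\|\rho_l\|_{L^3}\\
&\le C\sum_j\min\{1,2^{(J-j)/2}\}\|\rho_j\|_{L^3}^3 .
\end{align*}
Therefore, by \eqref{sJ},
\[
\mom_J(t_1)-\mom_J(t_2)\le C\sum_{l\ge0}2^{-l/2}s_{J+l}\le(CL+o(1))J .
\]
Dividing by $J$ and letting $J\to\infty$, we get $D\le CL$.

Finally, $\mom(t_2)\le Ct_2^{-2}$ by \eqref{weakbd}, and
$\mom(t_1)\to\frac12\|u_0\|_0^2$ as $t_1\to0$. So $D\ge\frac14\|u_0\|_0^2$
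under the stated conditions. If $\phi_x$ were in $L^3$, then $L$ would be
zero.
\epf

\section{A kernel inequality}
\label{sec:ineq}

In this section we prove Proposition~\ref{prop:main} and its extension to
nearby kernels.

\subsection{Reduction to the line}

For $f\in C_c^\infty(\R)$, let
$\wh f(\xi)=(2\pi)^{-1}\int f(x)e^{-i\xi x}\,dx$ and
\[
B_\R(f)=\iint\beta(m,n)\wh f(m)\wh f(n)\,dm\,dn .
\]
We show first that it is enough to prove \eqref{main} for $B_\R$ and
nonnegative $f\in C_c^\infty(\R\setminus\{0\})$.

Let $\sigma(n)=\sgn(n)|n|^{-1/2}$. If $|n|\le|m|$, then
$\beta=m\sigma(n)(1+n/m)^\nu$, where $\nu=3/2$ for $mn>0$ and $\nu=5/2$ for
$mn<0$. Hence
\begin{equation}
\tilde\beta(m,n)=\beta(m,n)-m\sigma(n)-n\sigma(m)
\quad\mbox{satisfies}\quad|\tilde\beta|\le C\min\{|m|,|n|\}^{1/2},
\label{btilde}
\end{equation}
and $\tilde\beta$ is continuous on $\R^2$ when it is set equal to zero on the
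axes. If $f'(0)=0$, then the subtracted terms contribute nothing to $B(f)$ or
$B_\R(f)$, and we may replace $\beta$ by $\tilde\beta$.

Let $f$ be as in Proposition~\ref{prop:main}, so that $f(0)=f'(0)=0$. Choose
an even function $\chi\in C_c^\infty(\R)$ that equals $1$ near $0$ and is
nonincreasing in $|x|$. For $R>1$, the functions
\[
f_R(x)=f(x)\chi(x/R)-f(x)\chi(Rx)
\]
are nonnegative, belong to $C_c^\infty(\R\setminus\{0\})$, and increase to
$f$. So $Q(f_R)\to Q(f)$ as $R\to\infty$. The Fourier transform of the first
term is $\sum_j\wh f(j)R\wh\chi(R(\xi-j))$, where $\int\wh\chi\,d\xi=1$, and
it is bounded in $L^1((1+|\xi|)d\xi)$. The transform of the second term is
$O(R^{-1})$ in that space, because $f$ vanishes to second order at $0$. By
\eqref{btilde} and dominated convergence, $B_\R(f_R)\to B(f)$, which completes
the reduction.

\subsection{The kernel}

We write $F(a,b;c;x)=\sum_{n\ge0}\frac{(a)_n(b)_n}{(c)_nn!}x^n$ for the
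hypergeometric function. Besides this series, we use the classical formulas of
Euler and Gauss (see \cite{AAR}, Section 2.2):
\begin{gather}
\int_0^1\frac{t^{b-1}(1-t)^{c-b-1}}{(1-xt)^a}\,dt
=\frac{\Gamma(b)\Gamma(c-b)}{\Gamma(c)}F(a,b;c;x)\qquad(c>b>0),
\label{euler}\\
F(a,b;c;x)=(1-x)^{c-a-b}F(c-a,c-b;c;x),
\label{euler2}\\
F(a,b;c;1)=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}
\qquad(c>a+b).
\label{gauss}
\end{gather}

\begin{proposition}
\label{prop:ker}
For $f\in C_c^\infty(\R\setminus\{0\})$,
\begin{equation}
B_\R(f)=\frac3{4(2\pi)^{3/2}}\iint K(y,z)f(y)f(z)\,dy\,dz,
\label{BK}
\end{equation}
where $K(y,z)=K(z,y)=K(-y,-z)$ is given as follows. If $0<y<z$ and $r=y/z$,
then
\begin{equation}
K=\pi z^{-5/2}\left[\tfrac{35}{16}F(\tfrac52,-\half;4;r)
-F(\tfrac52,-\half;1;1-r)\right].
\label{Kpp}
\end{equation}
If $y<0<z$, and $d=z-y$, $p=-y/d$, $q=z/d$, then
\begin{equation}
K=-\frac\pi{16}d^{-5/2}\left[F(\tfrac52,\tfrac52;4;p)
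+F(\tfrac52,\tfrac52;4;q)\right].
\label{Kpm}
\end{equation}
\end{proposition}

\pf Write $\beta=(m+n)^2\beta_0$. The function $\beta_0$ is even, locally
integrable, and homogeneous of degree $-3/2$. With $X=\partial_y+\partial_z$
and $\Phi(y,z)=f(y)f(z)$, we have $B_\R(f)=-\iint\beta_0\,\wh{X^2\Phi}$. We
cover the $(m,n)$-plane by the points
\[
\tau(\theta,1-\theta),\qquad\tau(1,-\theta),\qquad\tau(-\theta,1),
\qquad\tau\in\R,\quad0<\theta<1 .
\]
In each case the Jacobian is $|\tau|$. We integrate in $\tau$ by means of the
distributional identity
$\int|\tau|^{-1/2}e^{-i\tau s}\,d\tau=(2\pi)^{1/2}|s|^{-1/2}$, and find that
\begin{equation}
B_\R(f)=(2\pi)^{-3/2}\iint K_0\,X^2\Phi\,dy\,dz,\qquad
K_0=J(y,z)+J(z,y)-I(y,z),
\label{K0}
\end{equation}
where $I$ and $J$ are the locally integrable functions
\[
I(y,z)=\int_0^1\frac{\theta^{-1/2}(1-\theta)^{-1/2}}
{|\theta y+(1-\theta)z|^{1/2}}\,d\theta,\qquad
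J(y,z)=\int_0^1\frac{\theta^{-1/2}(1-\theta)^{1/2}}
{|y-\theta z|^{1/2}}\,d\theta .
\]
We claim that $X^2K_0=\frac34K$ off the axes and the diagonal. Granting this,
we integrate by parts in \eqref{K0} along the lines on which $z-y$ is a
nonzero constant. These lines do not cross the diagonal, $\Phi$ vanishes near
the axes, and $K$ is bounded on the support of $\Phi$. So \eqref{BK} follows.

Suppose first that $0<y<z$. We split $J(y,z)$ at $\theta=r$, and substitute
$\theta=rt$ and $\theta=1-(1-r)t$ in the two parts. By \eqref{euler},
\begin{align*}
z^{1/2}J(y,z)&=\pi F(-\half,\half;1;r)
+\tfrac\pi2(1-r)F(\half,\tfrac32;2;1-r),\\
z^{1/2}J(z,y)&=\tfrac\pi2F(\half,\half;2;r),\qquad
z^{1/2}I(y,z)=\pi F(\half,\half;1;1-r).
\end{align*}
Comparison of coefficients shows that
\begin{align*}
F(-\half,\half;1;x)+\half F(\half,\half;2;x)&=\tfrac32F(\half,-\half;2;x),\\
F(\half,\half;1;x)-\tfrac x2F(\half,\tfrac32;2;x)&=F(\half,-\half;1;x),
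\end{align*}
and therefore
\[
K_0=\pi z^{-1/2}\left[\tfrac32F(\half,-\half;2;r)
-F(\half,-\half;1;1-r)\right].
\]
Since $Xz=1$ and $Xr=(1-r)/z$, termwise differentiation gives
\begin{align*}
X\bigl[z^{-a}F(a,b;c;r)\bigr]&=-\frac{a(c-b)}c\,z^{-a-1}F(a+1,b;c+1;r),\\
X\bigl[z^{-a}F(a,b;c;1-r)\bigr]&=-a\,z^{-a-1}F(a+1,b;c;1-r).
\end{align*}
Applying each formula twice, we get $X^2K_0=\frac34K$ with $K$ as in
\eqref{Kpp}.

Now suppose that $y<0<z$. We split $I$ at $\theta=q$, and substitute
$\theta=1-t$ in $J$. This gives
\begin{align*}
d^{1/2}I(y,z)&=\pi F(\half,\half;1;p)+\pi F(\half,\half;1;q),\\
d^{1/2}\bigl(J(z,y)+J(y,z)\bigr)&=\tfrac\pi2F(\half,\tfrac32;2;p)
+\tfrac\pi2F(\half,\tfrac32;2;q).
\end{align*}
Since
$F(\half,\half;1;x)-\half F(\half,\tfrac32;2;x)=\half F(\half,\half;2;x)$, we
have
\[
K_0=-\tfrac\pi2d^{-1/2}\left[F(\half,\half;2;p)+F(\half,\half;2;q)\right].
\]
Here $Xd=0$ and $Xq=-Xp=1/d$, and the second derivative of
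$F(\half,\half;2;x)$ is $\frac3{32}F(\frac52,\frac52;4;x)$. So
$X^2K_0=\frac34K$ with $K$ as in \eqref{Kpm}. The remaining cases follow by
symmetry.
\epf

\medskip\noindent
\textbf{Proof of Proposition~\ref{prop:main}.} We show that
\begin{equation}
K(y,z)\ge\frac{2}{3yz\max\{|y|,|z|\}^{1/2}}
+\Bigl(\frac{10}3-\pi\Bigr)\frac{\mathbf 1_{\{yz>0\}}}{\max\{|y|,|z|\}^{5/2}} .
\label{Klow}
\end{equation}

Let $0<y<z$. The coefficients of $F(\frac52,-\frac12;4;r)$ after the first are
negative, so by \eqref{gauss}
\[
\frac{35\pi}{16}F(\tfrac52,-\half;4;r)
\ge\frac{35\pi}{16}F(\tfrac52,-\half;4;1)=4 .
\]
Next write $-F(\frac52,-\frac12;1;x)=-1+\sum_{n\ge1}d_nx^n$. Then $d_n>0$ and
\[
\frac{d_{n+1}}{d_n}=1-\frac9{4(n+1)^2},\qquad
\lim_{n\to\infty}d_n=-\frac1{\Gamma(\frac52)\Gamma(-\frac12)}=\frac2{3\pi}.
\]
Hence $d_n\ge2/(3\pi)$ for all $n\ge1$, and \eqref{Kpp} gives
\[
z^{5/2}K\ge4-\pi+\frac23\cdot\frac{1-r}r=\frac{10}3-\pi+\frac{2z}{3y},
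\]
which is \eqref{Klow} in this case.

Let $y<0<z$. By \eqref{euler2} and \eqref{gauss},
\[
F(\tfrac52,\tfrac52;4;p)=\frac1qF(\tfrac32,\tfrac32;4;p)
\le\frac1qF(\tfrac32,\tfrac32;4;1)=\frac{32}{3\pi q},
\]
and likewise with $p$ and $q$ exchanged. Since $p+q=1$, \eqref{Kpm} gives
\[
K\ge-\frac{2}{3pq\,d^{5/2}}=-\frac2{3|yz|\,d^{1/2}} .
\]
As $d\ge\max\{|y|,|z|\}$, this completes the proof of \eqref{Klow}.

The first kernel on the right of \eqref{Klow} is positive semidefinite,
because for real $f\in C_c^\infty(\R\setminus\{0\})$
\[
\iint\frac{f(y)f(z)}{yz\max\{|y|,|z|\}^{1/2}}\,dy\,dz
=\frac12\int_0^\infty\left(\int_{-R}^R\frac{f(y)}y\,dy\right)^2
\frac{dR}{R^{3/2}} .
\]
If $f\ge0$, it follows from \eqref{BK} and \eqref{Klow} that
$B_\R(f)\ge\frac34(2\pi)^{-3/2}(\frac{10}3-\pi)Q(f)$. By the reduction above,
this proves \eqref{main}.
\epf

\subsection{Perturbation of the kernel}

For the kernel \eqref{Theta}, the multiplier of $N$ in \eqref{req} becomes
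$|k|T(-k,m,n)/(mn)$. The form $B$ is then replaced by the form $B^\Theta$ with
symbol
\[
\beta^\Theta(m,n)=\frac{|m+n|^{3/2}\,T(-m-n,m,n)}{mn\,|mn|^{1/2}} .
\]

\begin{proposition}
\label{prop:pert}
If $\|\Theta-1\|_{C^4}$ is sufficiently small, then
Proposition~\ref{prop:main} holds for $B^\Theta$ with half the constant.
\end{proposition}

\pf The symbol is real-linear in $\Theta$ and satisfies
$\beta^\Theta(m,n)=\beta^\Theta(n,m)=\overline{\beta^\Theta(-m,-n)}$. If
$0<|n|\le m$, then $\beta^\Theta=m\sigma(n)h_{\sgn n}(|n|/m)$, where
\[
h_+(x)=(1+x)^{3/2}\,\Theta\Bigl(\frac x{1+x}\Bigr),\qquad
h_-(x)=(1-x)^{5/2}\,\overline{\Theta(x)} .
\]
Define $\tilde\beta^\Theta$ as in \eqref{btilde}, with $\sigma(n)$ replaced by
$h_{\sgn n}(0)\sigma(n)$. It has the same symmetries as $\beta^\Theta$ and
satisfies the bound in \eqref{btilde}. So the reduction to nonnegative
$f\in C_c^\infty(\R\setminus\{0\})$ is unchanged.

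Use a smooth partition of unity to cut $\tilde\beta^\Theta$ into pieces on
which $|m|\sim2^i$ and $|n|\sim2^j$, with $i,j\in\Z$. When both variables are
rescaled to unit size, each piece has $W^{3,1}$ norm at most
$C2^{\min\{i,j\}/2}\|\Theta\|_{C^4}$. If $|i-j|$ is large, this holds because
$(h_\pm(x)-h_\pm(0))/x$ is $C^3$ on $[0,1/2]$. Otherwise, the only singularity
is on the line $m+n=0$. Near that line $\beta^\Theta$ is $|m+n|^{5/2}$ times a
function that is $C^4$ up to the line from each side, so its third derivatives
are integrable.

Taking the Fourier transforms of the pieces, we see that the form on the line
has a kernel whose absolute value is at most
\[
C\|\Theta\|_{C^4}\sum_{i,j\in\Z}
\frac{2^{i+j+\min\{i,j\}/2}}{(1+2^i|y|+2^j|z|)^3}
\le\frac{C\|\Theta\|_{C^4}}{|yz|\max\{|y|,|z|\}^{1/2}} .
\]
To sum the series when $|y|\le|z|$, say, we bound $\min\{i,j\}$ by $j$. For
$f\ge0$, let $a_j=2^{-5j/4}\int_{2^j\le|y|<2^{j+1}}f\,dy$. Then
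\[
\iint\frac{f(y)f(z)\,dy\,dz}{|yz|\max\{|y|,|z|\}^{1/2}}
\le C\sum_{i,j}2^{-|i-j|/4}a_ia_j\le C\sum_ja_j^2\le CQ(f).
\]
Applying these estimates to $\Theta-1$, we get
$|B^\Theta_\R(f)-B_\R(f)|\le C\|\Theta-1\|_{C^4}Q(f)$, and the result follows.
\epf

\end{document}
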